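\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\Ce{{\mathbb C}}
\def\d{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary proof of the sharp projection bounds for the twisted
Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_k$ be the projection onto the eigenspace of the twisted Laplacian on
$\R^d$, $d=2n$, with eigenvalue $n+2k$. Koch and Ricci determined the order
of magnitude of $\|P_k\|_{L^2\to L^p}$ for every $p\in[2,\infty]$. We give a
short proof of their theorem, including the critical exponent
$p=\frac{2(d+1)}{d-1}$. It combines Stein's interpolation theorem with
Gronwall's inequality for Laguerre's differential equation. No oscillatory
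integrals, dispersive estimates, dyadic decompositions or asymptotics of
Laguerre functions are used.
\end{abstract}

\section{Introduction}

The $L^2-L^p$ norm of a spectral projection measures how strongly
eigenfunctions can concentrate. In Sogge's theorem on spherical harmonics
\cite{sogge}, and in many later results, two kinds of concentration compete,
and the difficult estimate is the one at the exponent where they balance.
This is also the case for the twisted Laplacian
\[
L=-\frac12\sum_{j=1}^n\left[(\d_{x_j}+iy_j)^2+(\d_{y_j}-ix_j)^2\right]
\]
on $\R^d$, $d=2n$, $n\ge1$. Its eigenvalues are $\lambda^2=n+2k$,
$k=0,1,\dots$, and we write $P_k$ for the corresponding orthogonal
projections. Constants implied by $\lesssim$ and $\sim$ depend only on $n$
and $p$.

\begin{theorem}[Koch and Ricci \cite{KR}]\label{main}
For $2\le p\le\infty$ we have $\|P_k\|_{2\to p}\sim\lambda^{\rho(p)}$, where
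\[
\rho(p)=\left\{\begin{array}{cl}
\frac1p-\frac12&\text{ if }2\le p\le q,\\[2pt]
\frac{d-2}2-\frac dp&\text{ if }q\le p\le\infty,
\end{array}\right.
\qquad q=\frac{2(d+1)}{d-1}.
\]
\end{theorem}

The upper bound was proved for large $p$ by Thangavelu (see \cite{lectures}),
for $p>\frac{2(3n+1)}{3n-2}$ by Ratnakumar, Rawat and Thangavelu \cite{RRT},
and for all $p\ne q$ by Stempak and Zienkiewicz \cite{SZ}. Koch and Ricci
reached $p=q$ through the dispersive estimates of Koch and Tataru \cite{KT}
for pseudodifferential operators. Casarino and Ciatti \cite{CC} transferred
bounds of this kind from complex spheres. A direct proof of the critical case
is contained in the work of Jeong, Lee and Ryu \cite{JLR} on $L^p-L^r$
bounds. They integrate the Schr\"odinger propagator in time, decompose
dyadically around two exceptional times, estimate the pieces by van der
Corput's lemma and a modified $TT^*$ argument, and sum them by means of
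restricted weak type estimates off the line of duality and real
interpolation.

We return to an older tool, the analytic family obtained by making the order
of the Laguerre function in the kernel of $P_k$ complex. It is the analogue
of the family of Bessel kernels in Stein's proof of the Stein--Tomas theorem.
It was used in \cite{RRT}, and Thangavelu \cite{revisited} obtained from it
the critical estimate on a fixed compact set, with a constant depending on
the set. This is the work closest to ours; see also \cite{GS} for a recent
version in Schatten classes, again local. The family does not give the
critical estimate directly on $\R^d$, because the Laguerre functions are too
large near their turning point $|z|\approx2\sqrt k$.

Our observation is that the turning point need never be examined. The basic
estimate, Lemma~\ref{energy} below, bounds the kernels uniformly for
$|z|\le\sqrt k$. Its proof takes a few lines: on the relevant line of complex
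orders the singular coefficient in Laguerre's equation is purely imaginary,
so it drops out of the energy identity. Interpolation then gives the critical
estimate on all cubes of diameter $\sqrt k$. These local estimates can be
added, since a crude bound shows that the kernel of $P_k$ is exponentially
small for $|z|\ge5\sqrt k$.

The use of an energy to bound special functions goes back to Sonin
\cite[Chapter VII]{szego}. Covering at scale $\lambda$ is an idea of
\cite{KR}, and the two examples giving the lower bounds are also taken from
there. Apart from textbook identities for Laguerre polynomials, the only
result we quote is Stein's interpolation theorem.

\section{Eigenfunctions, kernels and lower bounds for the projections}

For $\alpha\in\Ce$ put
\[
A_k^\alpha=\binom{k+\alpha}{k}=\prod_{m=1}^k\Big(1+\frac\alpha m\Big),
\qquad
L_k^\alpha(s)=\sum_{j=0}^k\binom{k+\alpha}{k-j}\frac{(-s)^j}{j!},
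\]
and $\varphi_k^\alpha(r)=L_k^\alpha(r^2)e^{-r^2/2}$, so that
$\varphi_k^\alpha(0)=A_k^\alpha$. In this notation the generating function
and the differential equation of the Laguerre polynomials
\cite[\S5.1]{szego} read
\begin{equation}\label{gen}
\sum_{k=0}^\infty\varphi_k^\alpha(r)\,t^k
=(1-t)^{-\alpha-1}\exp\Big(-\frac{1+t}{1-t}\,\frac{r^2}2\Big),
\qquad|t|<1,
\end{equation}
\begin{equation}\label{ode}
F''+\frac{2\alpha+1}{r}F'+(4k+2\alpha+2-r^2)F=0,
\qquad F=\varphi_k^\alpha .
\end{equation}
For each $k$ these are polynomial identities in $\alpha$, so they hold for
complex $\alpha$. We write $z=x+iy\in\Ce^n$ and
$\varphi_k(z)=\varphi_k^{n-1}(|z|)$. The normalization
$\int_0^\infty L_k^{n-1}(s)^2s^{n-1}e^{-s}\,ds=(k+n-1)!/k!$ becomes, in polar
coordinates,
\begin{equation}\label{norm}
\|\varphi_k\|_2^2=\pi^nA_k^{n-1}=\pi^n\varphi_k(0)\sim\lambda^{d-2}.
\end{equation}

The projections are given by the well-known formula \cite{lectures}
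\begin{equation}\label{kernel}
P_ku(z)=\pi^{-n}\int_{\Ce^n}e^{i\Im z\cdot\bar w}\varphi_k(z-w)\,u(w)\,dw .
\end{equation}
We check it in the present normalization. The operator
\begin{equation}\label{expand}
L=\frac12\big(-\Delta+|z|^2\big)+i\sum_{j=1}^n(x_j\d_{y_j}-y_j\d_{x_j})
\end{equation}
commutes with the action of $U(n)$ and with the unitary maps
$V_wu(z)=e^{i\Im z\cdot\bar w}u(z-w)$. For radial $v$ the equation
$Lv=(n+2k)v$ is \eqref{ode} with $\alpha=n-1$. Its smooth solutions are the
multiples of $\varphi_k$, because the Wronskian of two solutions is a
multiple of $r^{1-d}$. Any $v$ in the range of $P_k$ is smooth by
ellipticity, so its average over $U(n)$ is $v(0)\varphi_k/\varphi_k(0)$, and
\eqref{norm} gives $\langle v,\varphi_k\rangle=\pi^nv(0)$. Taking
$v=V_{-z}P_ku$ we get $P_ku(z)=\pi^{-n}\langle u,V_z\varphi_k\rangle$, which
is \eqref{kernel}. In particular,
\begin{equation}\label{twoinfty}
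\|P_k\|_{2\to\infty}=\pi^{-n}\|\varphi_k\|_2\sim\lambda^{\frac{d-2}2}.
\end{equation}
Thus $P_0$ is bounded from $L^2$ to every $L^p$, $p\ge2$. From now on we
assume $k\ge1$, so that $\lambda\sim\sqrt k$.

The first lower bound comes from $u=\bar z_1^ke^{-|z|^2/2}$, which satisfies
$Lu=(n+2k)u$ by \eqref{expand}. For $p<\infty$, Stirling's formula gives
\[
\|u\|_p^p=\Big(\frac{2\pi}p\Big)^n\Big(\frac2p\Big)^{\frac{kp}2}
\Gamma\Big(\frac{kp}2+1\Big)\sim k^{\frac12}\Big(\frac ke\Big)^{\frac{kp}2}.
\]
Hence $\|P_k\|_{2\to p}\ge\|u\|_p/\|u\|_2\sim\lambda^{\frac1p-\frac12}$.

The second comes from $\varphi_k$. Since
$\binom{k+n-1}{k-j}\le k^jA_k^{n-1}$, we have
$L_k^{n-1}(s)\ge(2-e^{ks})A_k^{n-1}$ for $s\ge0$. So
$\varphi_k(z)\gtrsim\varphi_k(0)$ for $|z|^2\le\frac1{4k}$, and by
\eqref{norm}
\[
\|P_k\|_{2\to p}\ge\frac{\|\varphi_k\|_p}{\|\varphi_k\|_2}
\gtrsim\lambda^{\frac{d-2}2-\frac dp}.
\]
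This proves the lower bounds in Theorem~\ref{main}.

\section{The upper bounds for the projections}

The case $p=2$ is trivial and $p=\infty$ is \eqref{twoinfty}. By H\"older's
inequality only $p=q$ remains, where $\rho(q)=-\frac1{d+1}$. We first show
that it suffices to prove
\begin{equation}\label{local}
\|\chi_QP_k\|_{2\to q}\lesssim\lambda^{-\frac1{d+1}}
\qquad\text{for all cubes $Q$ of diameter $\sqrt k$,}
\end{equation}
where $\chi_Q$ is the characteristic function of $Q$.

On the circle $|t|=\frac12$ we have $\Re\frac{1+t}{1-t}\ge\frac13$, so
Cauchy's inequality for the coefficients in \eqref{gen} gives
$|\varphi_k(z)|\le2^{n+k}e^{-|z|^2/6}$. With $g(z)=e^{-|z|^2/12}$ it follows
that
\[
\pi^{-n}|\varphi_k(z)|\le e^{-k}g(z)\qquad\text{for }|z|\ge5\sqrt k .
\]
Tile $\R^d$ by a grid of cubes $Q$ of diameter $\sqrt k$, and let $Q^*$ be
the $5\sqrt k$-neighborhood of $Q$. The overlap of the sets $Q^*$ is bounded
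in terms of $d$ alone. By \eqref{kernel},
\[
|P_ku|\le|P_k(\chi_{Q^*}u)|+e^{-k}\,g*|u|\qquad\text{on }Q.
\]
Since $q\ge2$, \eqref{local} and Young's inequality yield the desired bound
\[
\|P_ku\|_q\lesssim
\lambda^{-\frac1{d+1}}\Big(\sum_Q\|\chi_{Q^*}u\|_2^q\Big)^{\frac1q}
+e^{-k}\|u\|_2\lesssim\lambda^{-\frac1{d+1}}\|u\|_2 .
\]

To prove \eqref{local} we consider the operators
\[
T_\alpha=\sum_{j=0}^kA_{k-j}^{\alpha-n}P_j ,\qquad\alpha\in\Ce .
\]
They depend polynomially on $\alpha$, and $T_{n-1}=P_k$. From \eqref{gen} and
the binomial series $\sum_jA_j^\beta t^j=(1-t)^{-\beta-1}$ we get
$\varphi_k^\alpha=\sum_{j=0}^kA_{k-j}^{\alpha-n}\varphi_j^{n-1}$. By
\eqref{kernel}, the kernel of $T_\alpha$ therefore has absolute value
$\pi^{-n}\big|\varphi_k^\alpha(|z-w|)\big|$. On $Q\times Q$ it is controlled
by the following lemma, which is proved at the end.

\begin{lemma}\label{energy}
If $\alpha=-\frac12+i\tau$ with $\tau\in\R$, then
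\[
|\varphi_k^\alpha(r)|\le2e^{|\tau|}|A_k^\alpha|
\qquad\text{for }0\le r\le\sqrt k .
\]
\end{lemma}

Applying $|1+\zeta|\le e^{\Re\zeta+|\zeta|^2/2}$ to each factor of
$A_j^\beta$, and using $\sum_{m\le j}m^{-1}\ge\log(j+1)$ and
$\sum m^{-2}\le2$, we find
\[
|A_j^\beta|\le e^{|\beta|^2}(j+1)^{\Re\beta}\qquad\text{if }\Re\beta\le0 .
\]
The lemma and the orthogonality of the $P_j$ now give, respectively,
\begin{equation}\label{lines}
\|\chi_QT_{-\frac12+i\tau}\chi_Q\|_{1\to\infty}
\lesssim e^{\tau^2+|\tau|}\lambda^{-1},
\qquad
\|T_{n+i\tau}\|_{2\to2}\le e^{\tau^2}.
\end{equation}

We use Stein's interpolation theorem \cite{stein} in the following form. Let
$S_\alpha$ be an entire function with values in the bounded operators on
$L^2$, bounded on the strip $a\le\Re\alpha\le b$. If
$\|S_\alpha\|_{1\to\infty}\le M$ for $\Re\alpha=a$ and
$\|S_\alpha\|_{2\to2}\le N$ for $\Re\alpha=b$, then
\[
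\|S_{\theta a+(1-\theta)b}\|_{p'\to p}\le M^\theta N^{1-\theta},
\qquad 0<\theta<1,\quad\frac1p=\frac{1-\theta}2 .
\]
By \eqref{lines} this applies to
$S_\alpha=e^{2\alpha^2}\chi_QT_\alpha\chi_Q$ with $a=-\frac12$, $b=n$,
$M\sim\lambda^{-1}$ and $N\sim1$. For $\theta=\frac2{d+1}$ we have
$\theta a+(1-\theta)b=n-1$ and $p=q$. Since
$\chi_QP_k\chi_Q=(\chi_QP_k)(\chi_QP_k)^*$, we conclude that
\[
\|\chi_QP_k\|_{2\to q}^2=\|\chi_QP_k\chi_Q\|_{q'\to q}
\lesssim\lambda^{-\frac2{d+1}} .
\]
This is \eqref{local}, and Theorem~\ref{main} follows.

\begin{proof}[Proof of Lemma~\ref{energy}]
For $F=\varphi_k^\alpha$, equation \eqref{ode} is
\[
F''+(4k+1-r^2)F=-2i\tau\Big(\frac{F'}r+F\Big).
\]
Let $E=|F'|^2+(4k+1-r^2)|F|^2$. For $0<r\le\sqrt k$ we have
$E\ge2\sqrt k\,|F||F'|$. The term $2i\tau|F'|^2/r$ is purely imaginary, and
so
\[
E'=-2\Re\Big[2i\tau\Big(\frac{|F'|^2}r+F\overline{F'}\Big)\Big]-2r|F|^2
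\le4|\tau||F||F'|\le\frac{2|\tau|}{\sqrt k}\,E .
\]
By Gronwall's inequality $E(r)\le e^{2|\tau|}E(0)$ on $[0,\sqrt k]$. As
$F(0)=A_k^\alpha$ and $F'(0)=0$, this gives
\[
(3k+1)|F(r)|^2\le e^{2|\tau|}(4k+1)|A_k^\alpha|^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CC} V. Casarino and P. Ciatti, Transferring $L^p$ eigenfunction
bounds from $S^{2n+1}$ to $h^n$, \emph{Studia Math.} 194 (2009), 23--42.

\bibitem{GS} S. Ghosh and J. Swain, Restriction theorem and Strichartz
estimate for orthonormal functions associated with the special Hermite
operator, arXiv:2511.17230.

\bibitem{JLR} E. Jeong, S. Lee and J. Ryu, Sharp $L^p$--$L^q$ estimate for
the spectral projection associated with the twisted Laplacian,
arXiv:2008.09410.

\bibitem{KR} H. Koch and F. Ricci, Spectral projections for the twisted
Laplacian, \emph{Studia Math.} 180 (2007), 103--110.

\bibitem{KT} H. Koch and D. Tataru, Dispersive estimates for principally
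normal pseudodifferential operators, \emph{Comm. Pure Appl. Math.} 58 (2005),
217--284.

\bibitem{RRT} P. K. Ratnakumar, R. Rawat and S. Thangavelu, A restriction
theorem for the Heisenberg motion group, \emph{Studia Math.} 126 (1997),
1--12.

\bibitem{sogge} C. D. Sogge, Oscillatory integrals and spherical harmonics,
\emph{Duke Math. J.} 53 (1986), 43--65.

\bibitem{stein} E. M. Stein, Interpolation of linear operators,
\emph{Trans. Amer. Math. Soc.} 83 (1956), 482--492.

\bibitem{SZ} K. Stempak and J. Zienkiewicz, Twisted convolution and Riesz
means, \emph{J. Anal. Math.} 76 (1998), 93--107.

\bibitem{szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
American Mathematical Society, 1975.

\bibitem{lectures} S. Thangavelu, \emph{Lectures on Hermite and Laguerre
Expansions}, Princeton University Press, 1993.

\bibitem{revisited} S. Thangavelu, Hermite and special Hermite expansions
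revisited, \emph{Duke Math. J.} 94 (1998), 257--278.

\end{thebibliography}

\end{document}
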